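\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\XX}{\mathbb X}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lip}{\mathrm{Lip}}

\title{A short construction of path-wise solutions\\ of SDEs driven by L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{{\it AMS 2020 subject classifications}. 60H10, 60L20, 60G51, 60G17}
\footnotetext{{\it Key words and phrases}. L\'evy process, $p$-variation, L\'evy area, Euler scheme, exit times}}

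\begin{abstract}
Williams proved that the equation
$$
Y_t=a+\int_0^t f(Y_{s-})\,dX_s ,
$$
driven by a L\'evy process of finite $p$-variation, has path by path a unique forward and a unique geometric solution when $f$ is $\alpha$-Lipschitz with $\alpha>p$. We give a short proof whose tools are Taylor's formula and It\^o's isometry.

Each left limit $t-$ is counted as an instant of time. A jump is then a step of the Euler scheme which cannot be refined and makes no error, and one estimate on finite products of maps yields both solutions. When $p>2$ the scheme involves the L\'evy area. One count of exit times bounds the variations of the process and of its area together.
\end{abstract}

\section*{Introduction}

This paper is about solving, one sample path at a time, the equation
\begin{equation}\label{e.1}
dY_t=f(Y_t)\,dX_t,\qquad Y_0=a\in\R^n,
\end{equation}
where $X$ is a L\'evy process in $\R^d$ and $f=(f_1,\dots,f_d)$ is a collection of vector fields. There are two conventions at a jump of $X$. A \emph{forward} solution moves by $f(Y_{t-})\Delta X_t$. A \emph{geometric} solution flows for unit time along the field $f\,\Delta X_t$. Williams \cite{wil} proved that almost surely each exists and is unique, provided $X$ has finite $p$-variation and $f\in\lip(\alpha)$ with $\alpha>p$. We reprove this in full as Theorem \ref{t.young} and Theorem \ref{t.main}, together with his theorem that the L\'evy area has finite $(p/2)$-variation for $p>2$.

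Williams estimates the area by a dyadic decomposition and an embedding into Brownian motion. He obtains the geometric solution from the theorems of Lyons \cite{ly1,ly2} for continuous paths, which build on Young's integral \cite{you}. He then proves a flow property and uses it to correct the jumps one by one.

Both halves of the argument have since been reworked. Friz and Shekhar \cite{fs} and Chevyrev \cite{che} treat path and area as a L\'evy process in a nilpotent group. Chevyrev and Friz \cite{cf} and Kova\v c and Zorin-Kranich \cite{kz} prove martingale inequalities for the area. The shortest earlier treatment of the area that we know is by Liu and Pr\"omel \cite{lp}. It combines L\'epingle's theorem \cite{lep} on the $p$-variation of the path with a rate of convergence for Riemann sums along stopping times. On the deterministic side, Friz and Zhang \cite{fz} construct forward solutions using a sewing lemma for pairs of discontinuous controls, a rough integral, Picard iteration and a separate treatment of the large jumps. Geometric solutions are obtained in \cite{fs,cf} by reduction to Lyons' theorem.

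The proof below uses none of these results. It rests on two observations. The first is that jumps need no estimate of their own if partitions may contain the instants $t-$. The step from $t-$ to $t$ is exact, and all other steps become small under refinement. So the forward solution is no harder to construct than the solution for a continuous driver, and the geometric solution is a special case of it. The second observation is that if we stop when \emph{either} the increment exceeds $\epsilon$ \emph{or} the area exceeds $\epsilon^2$, then the area is a stochastic integral with integrand bounded by $\epsilon$. It\^o's isometry alone then shows that we stop $O(\epsilon^{-2})$ times on average.

The techniques to which we apply these observations are borrowed. The definition of a solution by its local error, and the bisection and telescoping in Theorem \ref{t.flow}, are those used by Davie \cite{dav} for continuous drivers. Working with maps and their derivatives follows Bailleul \cite{bai}; see also \cite{bl}. Davie and Bailleul estimate the scheme first and its derivative afterwards, and our hypothesis \eqref{e.H2} is arranged so that one induction does both. Counting exit times at dyadic scales goes back to \cite{lep}. It is used for Markov processes in \cite{man}, in groups in \cite{che} and for iterated integrals in \cite{kz}. The split time interval is a classical object in topology. We do not recover the moment inequalities or the continuity in the driver proved in the later papers; they are not part of Williams' theorem.

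Section 1 contains the estimate on products and the case $p<2$. Section 2 treats $p>2$, with the count of exit times postponed to Section 3. The appendix checks that our definition of a solution agrees with the definitions by integral equations.

\section{Drivers with jumps - $p<2$}\label{s.1}

We work on an interval $[0,T]$, write $z_{s,t}=z_t-z_s$ for the increments of a path $z$, and sum over repeated indices. The result of this section is deterministic.

\begin{thm}\label{t.young}
Let $x$ be a c\`adl\`ag path of finite $p$-variation, $1\le p<2$, and let $f\in\lip(\alpha)$ with $\alpha>p$. Then for every $a\in\R^n$ the equation
\begin{equation}\label{e.2}
dy_t=f(y_t)\,dx_t,\qquad y_0=a,
\end{equation}
has exactly one forward solution and exactly one geometric solution. Both have finite $p$-variation.
\end{thm}

We first fix the terms. If $\alpha=k+\gamma$ with $k$ an integer and $0<\gamma\le1$, then $f\in\lip(\alpha)$ means that $f,Df,\dots,D^kf$ are bounded and $D^kf$ is $\gamma$-H\"older. These classes decrease as $\alpha$ increases.

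A \emph{clock} is a non-decreasing c\`adl\`ag real function. The path $x$ has \emph{finite $p$-variation} if $v_T<\infty$, where $v_t$ is the supremum of $\sum_i|x_{t_i,t_{i+1}}|^p$ over finite increasing sequences in $[0,t]$. Equivalently, there is a clock $\tau$ with
\begin{equation}\label{e.clock}
|x_{s,t}|^p\le\tau_{s,t}\qquad(s\le t).
\end{equation}
Indeed $v_s+|x_{s,t}|^p\le v_t$ and $x$ is right-continuous, so we may take $\tau_t=v_{t+}$ for $t<T$ and $\tau_T=v_T$. The converse follows by summing.

\begin{defn}
The \emph{split interval} $\T$ consists of $[0,T]$ and, for each $t\in(0,T]$, a new instant $t-$ placed before $t$ and after every $s<t$. A \emph{partition} is a finite set $\pi\subset\T$ containing $0$ and $T$. Its \emph{steps} are its pairs $(u,v)$ of consecutive points. Steps of the form $(t-,t)$ are \emph{jump steps}, and the others are \emph{ordinary}. Limits over $\pi$ are taken along refinement.
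\end{defn}

C\`adl\`ag functions extend to $\T$ by their left limits, and inequalities such as \eqref{e.clock} persist. For every clock $w$ and every $\eta>1$,
\begin{equation}\label{e.fine}
\lim_\pi\sum_{(u,v)\text{ ordinary}}w_{u,v}^{\eta}=0 .
\end{equation}
To see this, fix $\epsilon>0$ and let $t_k$ be the first time at which $w_{0,t}\ge k\epsilon$, for the finitely many $k\ge1$ for which there is one. Let $\pi$ contain every $t_k-$ and $t_k$. A step with $w_{u,v}>\epsilon$ has $w_{0,u}<k\epsilon<w_{0,v}$ for some $k$, so it is $(t_k-,t_k)$. Hence the sum is at most $\epsilon^{\eta-1}w_{0,T}$.

\subsection{Forward Solutions.}

\begin{defn}\label{d.sol}
Let $\phi_{s,t}$, for $s\le t$ in $\T$, be maps of $\R^n$ into itself. A c\`adl\`ag path $y$ \emph{follows} $\phi$ if, for some clock $w$ and some $\eta>1$,
$$
y_t=\phi_{t-,t}(y_{t-})\quad(0<t\le T),\qquad
|y_t-\phi_{s,t}(y_s)|\le w_{s,t}^{\eta}\quad(s\le t\text{ in }\T).
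$$
For $p<2$, a \emph{forward solution} of \eqref{e.2} is a path from $a$ which follows
\begin{equation}\label{e.euler}
\phi_{s,t}=\id+f_j\,x^j_{s,t}.
\end{equation}
\end{defn}

By Proposition \ref{p.int}, these are exactly the solutions of the Young integral equation which have finite $p$-variation and jumps $f(y_{t-})\Delta x_t$.

The next theorem produces every solution in this paper. For a $C^1$ map $F$ put $\|F\|=\sup|F|+\sup|DF|$, using the operator norm of $DF$. The chain rule gives
\begin{equation}\label{e.chain}
\|F\circ\psi\|\le\|F\|\,(1+\|\psi-\id\|).
\end{equation}

\begin{thm}\label{t.flow}
Let $\tau$ be a clock, and let $p\ge1$, $\theta>1$, $C>0$. Suppose that the $C^1$ maps $\phi_{s,t}$ satisfy, for all $s\le u\le t$ in $\T$,
\begin{align}
\|\phi_{s,t}-\id\|&\le C\tau_{s,t}^{1/p},\label{e.H1}\\
\|\phi_{u,t}\circ\psi-\phi_{s,t}\|&\le\|\psi-\phi_{s,u}\|+C\ell^{\theta},\label{e.H2}
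\end{align}
the second whenever $\tau_{s,t}\le\ell\le1$ and $\psi$ is a $C^1$ map with $\|\psi-\phi_{s,u}\|\le\ell$. Then for each $a$ exactly one path $y$ from $a$ follows $\phi$. It satisfies
\begin{equation}\label{e.loc}
|y_t-\phi_{s,t}(y_s)|=O(\tau_{s,t}^{\theta}),
\end{equation}
and so has finite $p$-variation.
\end{thm}

\begin{proof}
For $s\le t$ in a partition $\pi$, let $\phi^\pi_{s,t}$ be the composition, in order of time, of the maps $\phi_{u,v}$ over the steps from $s$ to $t$. Put $y^\pi_t=\phi^\pi_{0,t}(a)$.

\emph{Step 1: short products.} Fix $\kappa\in(2^{1-\theta},1)$ and put $L=2C/(1-\kappa)$. Choose $\delta\in(0,1]$ with $L\delta^{\theta-1}\le1$ and $2^{-\theta}(2+\delta+C\delta^{1/p})\le\kappa$. We claim that
\begin{equation}\label{e.short}
\|\phi^\pi_{s,t}-\phi_{s,t}\|\le L\tau_{s,t}^\theta\qquad\text{if }\tau_{s,t}\le\delta .
\end{equation}
Use induction on the number of steps from $s$ to $t$, the case $s=t$ being trivial. Put $\ell=\tau_{s,t}$ and choose one of these steps $(u,v)$ with $\tau_{s,u}\le\ell/2\le\tau_{s,v}$. By induction, the left side of \eqref{e.short} is at most $e=L(\ell/2)^\theta$ for each of the pairs $(s,u)$ and $(v,t)$. Since $e+C\ell^\theta\le L\ell^\theta\le\ell$, we may apply \eqref{e.H2} to $\psi=\phi^\pi_{s,u}$ and then to $\psi=\phi^\pi_{s,v}$:
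$$
\|\phi^\pi_{s,v}-\phi_{s,v}\|\le e+C\ell^\theta,\qquad
\|\phi_{v,t}\circ\phi^\pi_{s,v}-\phi_{s,t}\|\le e+2C\ell^\theta .
$$
By \eqref{e.chain} and \eqref{e.H1},
$$
\|(\phi^\pi_{v,t}-\phi_{v,t})\circ\phi^\pi_{s,v}\|\le(1+\ell+C\ell^{1/p})\,e .
$$
The last two bounds add up to at most $(\kappa L+2C)\ell^\theta=L\ell^\theta$, which proves \eqref{e.short}.

\emph{Step 2: comparison.} Group the points $t\in\pi$ by the integer part of $\tau_{0,t}/\delta$. Any $\phi^\pi_{s,t}$ is a composition of at most $2+2\tau_{0,T}/\delta$ maps, each a product within one group or a single step. By \eqref{e.H1} and \eqref{e.short}, each has Lipschitz constant at most $2+C\tau_{0,T}^{1/p}$. So the maps $\phi^\pi_{s,t}$ have a Lipschitz constant $M$ independent of $\pi,s,t$. If $z:\pi\to\R^n$ has $z_0=a$, then $z_t-y^\pi_t$ is the telescoping sum of $\phi^\pi_{v,t}(z_v)-\phi^\pi_{v,t}(\phi_{u,v}(z_u))$ over the steps up to $t$. Hence
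\begin{equation}\label{e.comp}
\max_{t\in\pi}|z_t-y^\pi_t|\le M\sum_{\text{steps }(u,v)}|z_v-\phi_{u,v}(z_u)| .
\end{equation}

\emph{Step 3: uniqueness.} If $z$ follows $\phi$, the jump steps contribute nothing to \eqref{e.comp}, and the rest tends to $0$ by \eqref{e.fine}. So $z_t=\lim_\pi y^\pi_t$.

\emph{Step 4: existence.} Let $\pi$ be so fine that $\tau_{u,v}\le\delta$ on its ordinary steps, and apply \eqref{e.comp} to $z=y^{\pi'}$ with $\pi'\supset\pi$. A jump step cannot be subdivided, so it again contributes nothing. An ordinary step contributes at most $L\tau_{u,v}^\theta$ to the sum, by \eqref{e.short}. By \eqref{e.fine} and Cauchy's criterion, $y_t=\lim_\pi y^\pi_t$ exists for every $t\in\T$.

Passing to the limit in $y^\pi_t=\phi^\pi_{s,t}(y^\pi_s)$ gives $y_t=\phi_{t-,t}(y_{t-})$, and gives \eqref{e.loc} when $\tau_{s,t}\le\delta$. For such pairs $|y_{s,t}|\le(L+C)\tau_{s,t}^{1/p}$. So $y$ is c\`adl\`ag, and its value at $t-$ is its left limit at $t$. In particular $y$ is bounded, and \eqref{e.loc} also holds for $\tau_{s,t}>\delta$ with a larger constant.
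\end{proof}

To check \eqref{e.H2} we need one fact from calculus.

\begin{lem}\label{l.tay}
Let $F\in\lip(\beta)$ with $1<\beta\le2$. If $\|\psi-\id\|=O(h)$ with $h\le1$, then $\|F\circ\psi-F\|=O(h^{\beta-1})$.
\end{lem}

\begin{proof}
The function $F\circ\psi-F$ is uniformly $O(h)$. Its derivative is
$$
(DF\circ\psi-DF)+(DF\circ\psi)(D\psi-I)=O(h^{\beta-1})+O(h).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.young} for forward solutions]
We may assume $\alpha\le2$. The maps \eqref{e.euler} satisfy \eqref{e.H1} by \eqref{e.clock}. In the situation of \eqref{e.H2} put $h=\ell^{1/p}$. Then $\|\psi-\id\|=O(h)$ and
\begin{equation}\label{e.id1}
(\phi_{u,t}\circ\psi-\phi_{s,t})-(\psi-\phi_{s,u})=(f_j\circ\psi-f_j)\,x^j_{u,t}.
\end{equation}
By Lemma \ref{l.tay} this has norm $O(h^\alpha)$. So Theorem \ref{t.flow} applies with $\theta=\alpha/p$.
\end{proof}

\subsection{Geometric Solutions.}\label{ss.geo}

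We keep Williams' definition by fictitious time. Let $\lambda$ be a strictly increasing clock with $\lambda_0=0$ and the same jump times as $x$, for example $\lambda_t=t+\sum_{r\le t}|\Delta x_r|^p$. The segments $I_t=[\lambda_{t-},\lambda_t]$, with $I_0=\{0\}$, are disjoint and cover $[0,\lambda_T]$. For a c\`adl\`ag path $z$, let $\hat z$ take the value $z_t$ at $\lambda_t$, and run affinely from $z_{t-}$ to $z_t$ on each $I_t$ of positive length. Then $\hat x$ is continuous and $\hat\tau$ is a clock.

\begin{defn}\label{d.geo}
A \emph{geometric solution} of \eqref{e.2} is a path $t\mapsto\xi_{\lambda_t}$, where $\xi$ is a forward solution of the equation driven by the continuous path $\hat x$.
\end{defn}

The choice of $\lambda$ is immaterial. Two choices differ by an increasing homeomorphism of the time axis, and such a map carries clocks to clocks and solutions to solutions.

\begin{proof}[Proof of Theorem \ref{t.young} for geometric solutions]
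Between two points of one segment $I_t$, the increments of $\hat x$ and $\hat\tau$ are $c\,\Delta x_t$ and $c\,\Delta\tau_t$ for some $c\in[0,1]$. As $c^p\le c$, they satisfy \eqref{e.clock}. Any other interval consists of two parts of segments and, between them, an interval on which the increments are $x_{s,t}$ and $\tau_{s,t}$ for some $s\le t$ in $\T$. By the triangle inequality,
\begin{equation}\label{e.hat}
|\hat x_{r,r'}|^p\le3^p\,\hat\tau_{r,r'}\qquad(r\le r').
\end{equation}
So the forward case applies to $\hat x$.
\end{proof}

On a segment $I_t$ the clock $\hat\tau$ is affine, so \eqref{e.loc} says that $\xi$ solves the ordinary differential equation $\xi'=f(\xi)\hat x'$ there. Thus the geometric solution jumps by the time-one map of the field $f\,\Delta x_t$.

Williams constructs his forward solution by correcting more and more of these jumps. The comparison \eqref{e.comp} shows that his solution is ours.

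\begin{propn}\label{p.corr}
Let $y$ be the forward solution and $J$ a finite set of jump times. Let $z$ start from $a$, move as a geometric solution between the times of $J$, and jump by $f(z_{t-})\Delta x_t$ at each $t\in J$. Then, with $K$ independent of $J$,
$$
\sup_t|z_t-y_t|\le K\sum_{t\notin J}|\Delta x_t|^2 .
$$
\end{propn}

\begin{proof}
Use \eqref{e.comp} with $\pi$ containing $t-$ and $t$ for all $t\in J$. A jump step at $t\in J$ contributes nothing. One at $t\notin J$ contributes $O(|\Delta x_t|^2)$, with a constant depending only on $f$, because $f$ is bounded and Lipschitz. An ordinary step contributes $O(\tau_{u,v}^\theta)$, by \eqref{e.loc} for $\hat x$ at the times $\lambda_t$ and passage to left limits. Now refine $\pi$ and use \eqref{e.fine}.
\end{proof}

\subsection{L\'evy processes of index below two}

Theorem \ref{t.young} applies to almost every path of a L\'evy process of finite $p$-variation, $p<2$. The usual criterion for this is Monroe's \cite{mon}. Suppose that $X$ has no Gaussian part and that its L\'evy measure $\nu$ satisfies
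\begin{equation}\label{e.index}
\int_{|z|\le1}|z|^\beta\,\nu(dz)<\infty\qquad\text{for some }\beta\in[1,2).
\end{equation}
Then $X$ a.s. has finite $p$-variation for every $p>\beta$. Remark \ref{r.mon} includes a proof.

\begin{cor}
For such a process, almost surely, \eqref{e.1} has exactly one forward and one geometric solution for every $a$ and every $f\in\lip(\alpha)$ with $\alpha>\beta$.
\end{cor}

\section{Drivers with jumps - $p>2$}\label{s.2}

To treat an arbitrary L\'evy process we add a second order term to \eqref{e.euler}. It involves the area. For vectors $b,c$ write $b\wedge c=\frac12(b\otimes c-c\otimes b)$, so that $|b\wedge c|\le|b||c|$ in Euclidean norms.

\begin{defn}
An \emph{area} for a c\`adl\`ag path $x$ is a c\`adl\`ag path $\A$ of antisymmetric matrices with $\Delta\A_t=x_{t-}\wedge\Delta x_t$. For $s,t$ in either order we put
$$
A_{s,t}=\A_t-\A_s-x_s\wedge x_t,\qquad
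\rho(s,t)=\max\big(|x_{s,t}|,\,|A_{s,t}|^{1/2}\big).
$$
\end{defn}

Expanding the definition gives $A_{t-,t}=0$, $A_{t,s}=-A_{s,t}$ and
\begin{equation}\label{e.chenA}
A_{s,t}=A_{s,u}+A_{u,t}+x_{s,u}\wedge x_{u,t}.
\end{equation}
Hence $|A_{s,t}|\le(\rho(s,u)+\rho(u,t))^2$. So $\rho$ is symmetric and satisfies the triangle inequality.

For a L\'evy process $X$ we take the It\^o integral $\A_t=\int_0^tX_{r-}\wedge dX_r$. Then
$$
A_{s,t}=\int_s^t(X_{r-}-X_s)\wedge dX_r
$$
is the L\'evy area. Its Riemann sums, which converge in probability, are the areas of inscribed polygons, so it is the area constructed in \cite{wil}.

\begin{thm}\label{t.area}
Let $X$ be any L\'evy process and let $p>2$. Almost surely there is a clock $\tau$ on $[0,T]$ with
\begin{equation}\label{e.rho}
\rho(s,t)^p\le\tau_{s,t}\qquad(s\le t).
\end{equation}
In particular $X$ has finite $p$-variation and its area has finite $(p/2)$-variation.
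\end{thm}

Section \ref{s.3} contains the proof.

Now let $x$ be a path with an area and with square-summable jumps. Put
$$
q_t=\sum_{r\le t}|\Delta x_r|^2,\qquad Q_t=\sum_{r\le t}\Delta x_r\otimes\Delta x_r,\qquad
\XX_{s,t}=A_{s,t}+\tfrac12\,x_{s,t}\otimes x_{s,t}-\tfrac12\,Q_{s,t}.
$$
Then $\XX_{t-,t}=0$, and \eqref{e.chenA} becomes Chen's relation
\begin{equation}\label{e.chen}
\XX_{s,t}=\XX_{s,u}+\XX_{u,t}+x_{s,u}\otimes x_{u,t}.
\end{equation}
A \emph{forward solution} of \eqref{e.2} is now a path from $a$ which follows
\begin{equation}\label{e.mil}
\phi_{s,t}=\id+f_j\,x^j_{s,t}+g_{ij}\,\XX^{ij}_{s,t},\qquad g_{ij}=(Df_j)f_i .
\end{equation}
Its jumps are $f(y_{t-})\Delta x_t$, as before. \emph{Geometric solutions} are given by Definition \ref{d.geo}, with $\hat x$ carrying the continuous area $\hat\A$. Neither definition involves $p$.

\begin{propn}\label{p.rough}
Suppose that \eqref{e.rho} holds with $2\le p<3$, that $q_T<\infty$, and that $f\in\lip(\alpha)$ with $\alpha>p$. Then the conclusions of Theorem \ref{t.young} and Proposition \ref{p.corr} hold.
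\end{propn}

\begin{proof}
\emph{Forward solutions.} We may assume $\alpha\le3$. Replace $\tau$ by $\tau+q$. As $\tau$ is bounded, $|\XX_{s,t}|=O(\tau_{s,t}^{2/p})$ and \eqref{e.H1} holds. In the situation of \eqref{e.H2} put $h=\ell^{1/p}$, so that $\ell\le h^2$. With errors measured in $\|\cdot\|$,
$$
\psi-\id=f_i\,x^i_{s,u}+O(h^2)=O(h).
$$
By \eqref{e.chen}, the left side of \eqref{e.id1} now equals
\begin{equation}\label{e.id2}
\big(f_j\circ\psi-f_j-g_{ij}\,x^i_{s,u}\big)\,x^j_{u,t}+\big(g_{ij}\circ\psi-g_{ij}\big)\,\XX^{ij}_{u,t}.
\end{equation}
Lemma \ref{l.tay} applies to $g_{ij}$ and $Df_j$, which lie in $\lip(\alpha-1)$. It shows that the second bracket is $O(h^{\alpha-2})$. With $\psi_r=\id+r(\psi-\id)$, it also shows that the first bracket is
$$
\int_0^1(Df_j\circ\psi_r-Df_j)(\psi-\id)\,dr+O(h^2)=O(h^{\alpha-1}).
$$
So \eqref{e.id2} is $O(h^\alpha)$, and Theorem \ref{t.flow} applies with $\theta=\alpha/p$.

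\emph{Geometric solutions.} If $r\le r'$ span a fraction $c$ of a segment $I_t$, then $\hat\A_{r,r'}$ and $\hat x_r\wedge\hat x_{r'}$ both equal $c\,x_{t-}\wedge\Delta x_t$. So no area is created inside a segment, and the function $\hat\rho$ of the pair $(\hat x,\hat\A)$ equals $|\hat x_{r,r'}|$ there. The triangle inequality gives $\hat\rho(r,r')^p\le3^p\hat\tau_{r,r'}$ exactly as in \eqref{e.hat}. So the forward case applies to $(\hat x,\hat\A)$. Inside a segment the second order term is $O((r'-r)^2)$, so $\xi$ solves the same ordinary differential equation as before.

\emph{Correction of jumps.} Between $\lambda_s$ and $\lambda_t$, the map \eqref{e.mil} for $\hat x$ is $\phi_{s,t}+\frac12g_{ij}Q^{ij}_{s,t}$. In the proof of Proposition \ref{p.corr}, an ordinary step therefore contributes an extra $O(q_{u,v})$. No such step contains a jump from $J$, so these terms add up to $O(\sum_{t\notin J}|\Delta x_t|^2)$.
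\end{proof}

\begin{thm}\label{t.main}
Let $X$ be any L\'evy process. Almost surely, for every $\alpha>2$, every $f\in\lip(\alpha)$ and every $a$, equation \eqref{e.1} has exactly one forward solution and exactly one geometric solution on each interval $[0,T]$. Both have finite $p$-variation for every $p>2$.
\end{thm}

\begin{proof}
The jumps of $X$ are a.s. square-summable on bounded intervals, because $\int\min(1,|z|^2)\,\nu(dz)<\infty$. Outside one null set, \eqref{e.rho} holds for all rational $p>2$ and all integers $T$. Apply Proposition \ref{p.rough} with any rational $p$ such that $2<p<\min(\alpha,3)$.
\end{proof}

This covers every pair $\alpha>p\ge2$, and Theorem \ref{t.young} covers $1\le p<2$.

\section{Proof of Theorem \ref{t.area}}\label{s.3}

We use the usual augmentation of the filtration of $X$, and the basic properties of L\'evy processes and It\^o integrals \cite[Chapters I and II]{pro}.

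Deleting the jumps of size greater than $m$ leaves a L\'evy process. On the event that no such jump occurs in $[0,T]$, the path and its area are a.s. unchanged there. These events exhaust the probability space as $m\to\infty$, so we may assume that $X$ has bounded jumps. Then $X$ is a linear drift plus a square-integrable martingale with stationary independent increments. It\^o's isometry, and the Cauchy--Schwarz inequality for the drift, give a constant $c$ such that
\begin{equation}\label{e.ito}
\E\Big|\int_0^TH_r\,dX_r\Big|^2\le c\,\E\int_0^TH_r^2\,dr
\end{equation}
for every bounded predictable real process $H$.

For $\epsilon>0$ define stopping times and their counting function by
$$
\sigma_0=0,\qquad\sigma_{j+1}=\inf\{t>\sigma_j:\rho(\sigma_j,t)>\epsilon\},\qquad
N^\epsilon_t=\#\{j\ge1:\sigma_j\le t\},
$$
with $\inf\emptyset=\infty$.

\begin{lem}\label{l.count}
$\E N^\epsilon_T\le c'T\epsilon^{-2}$, where $c'$ does not depend on $\epsilon$.
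\end{lem}

\begin{proof}
Fix $j$, and put $S=\min(\sigma_j,T)$ and $S'=\min(\sigma_{j+1},T)$. Then
$$
X_{S,S'}=\int_0^T1_{(S,S']}(r)\,dX_r,\qquad
A_{S,S'}=\int_0^T1_{(S,S']}(r)\,(X_{r-}-X_S)\wedge dX_r ,
$$
and the second integrand is bounded by $\epsilon$. If $\sigma_{j+1}\le T$, then $\rho(S,S')\ge\epsilon$ by right-continuity. So \eqref{e.ito}, applied to each coordinate, gives
$$
\mathbb P(\sigma_{j+1}\le T)\le\epsilon^{-2}\,\E|X_{S,S'}|^2+\epsilon^{-4}\,\E|A_{S,S'}|^2\le c'\epsilon^{-2}\,\E(S'-S).
$$
Sum over $j$. The lengths $S'-S$ add up to at most $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.area}]
Put
$$
V_t=\sum_{k\ge0}2^{-kp}N_t^{2^{-k}} .
$$
Since $p>2$, Lemma \ref{l.count} gives $\E V_T<\infty$. So almost surely the series converges uniformly on $[0,T]$ and $V$ is a clock. Also $R=\max(4,\sup_{s,t\le T}\rho(s,t))$ is finite, because c\`adl\`ag paths are bounded.

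Let $s<t$ with $\rho(s,t)>0$. Take the least $k\ge0$ with $\rho(s,t)>2\cdot2^{-k}$, and put $\epsilon=2^{-k}$. By minimality, $\rho(s,t)\le R\epsilon$. If $s$ and $t$ lay in the same interval $[\sigma_j,\sigma_{j+1})$, the triangle inequality through $\sigma_j$ would give $\rho(s,t)\le2\epsilon$. Hence $N^\epsilon_t>N^\epsilon_s$, and
$$
\rho(s,t)^p\le R^p\epsilon^p\le R^p\,V_{s,t}.
$$
So $\tau=R^pV$ is the required clock.
\end{proof}

\begin{rem}\label{r.mon}
The same count, with $\rho(s,t)=|X_{s,t}|$, proves Monroe's criterion. Assume \eqref{e.index} and no Gaussian part, and let $\epsilon\le1$. Then $X$ is the sum of three terms: its jumps larger than $\epsilon$, which arrive at rate $O(\epsilon^{-\beta})$; a martingale with variance $O(\epsilon^{2-\beta})$ per unit time; and a drift of speed $O(\epsilon^{1-\beta})$. If $\sigma_{j+1}\le T$, then over $(S,S']$ either the first term jumps or one of the others has an increment of size at least $\epsilon/2$. By Markov's inequality and optional stopping, each event has probability $O(\epsilon^{-\beta})\,\E(S'-S)$. So $\E N_T^\epsilon=O(\epsilon^{-\beta})$, and $V$ is a.s. finite for every $p>\beta$.
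\end{rem}

\appendix
\section{The integrals of Young and Lyons}

This appendix translates Definition \ref{d.sol} into the language of integral equations. The translation is standard (compare \cite{dav,fz}), and the proofs above do not use it.

Let $x$, $f$ and $\phi$ be as in Theorem \ref{t.young} or Proposition \ref{p.rough}, with $\tau$ and $\theta$ as in their proofs. For a path $y$ put $\Xi_{u,v}=\phi_{u,v}(y_u)-y_u$. The integral $\int_0^tf(y_{r-})\,dx_r$ is the limit under refinement of $\sum\Xi_{u,v}$ over subdivisions of the real interval $[0,t]$. It is Young's integral for \eqref{e.euler} and the rough integral for \eqref{e.mil}. The equation is posed for \emph{admissible} paths. These are the c\`adl\`ag paths $y$ of finite $p$-variation for which, in the rough case, $y_{s,t}-f(y_s)x_{s,t}$ also has finite $(p/2)$-variation.

\begin{propn}\label{p.int}
A path $y$ is a forward solution if and only if it is admissible, has jumps $f(y_{t-})\Delta x_t$, and satisfies $y_t=a+\int_0^tf(y_{r-})\,dx_r$ for all $t$.
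\end{propn}

\begin{proof}
A forward solution is admissible by \eqref{e.loc}. The difference between $y_{0,t}$ and a Riemann sum is $\sum(y_v-\phi_{u,v}(y_u))$. Let the subdivision contain the times $t_k\le t$ from the proof of \eqref{e.fine}, taken for the clock $\tau$. The intervals with $\tau_{u,v}\le\epsilon$ contribute $O(\epsilon^{\theta-1})$. Every other interval ends at one of the finitely many $t_k$, and its term tends to $0$ as $u\uparrow t_k$, by the jump condition. This gives the integral equation.

Conversely, let $y$ be admissible. As for \eqref{e.clock}, there is a clock $w$ whose increments dominate $\tau_{s,t}$, $|y_{s,t}|^p$ and, in the rough case, $|y_{s,t}-f(y_s)x_{s,t}|^{p/2}$. The defect $\Xi_{s,u}+\Xi_{u,t}-\Xi_{s,t}$ is the right side of \eqref{e.id1}, or \eqref{e.id2}, with $\id$ and $\psi$ replaced by the points $y_s$ and $y_u$. By Taylor's formula it is $O(w_{s,t}^\theta)$.

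Now use Young's argument \cite{you}. A subdivision of $[s,t]$ with $k$ interior points has one whose neighbours $u,v$ satisfy $w_{u,v}\le2w_{s,t}/k$. Deleting such points in turn shows that every Riemann sum is within $O(w_{s,t}^\theta\sum_kk^{-\theta})$ of $\Xi_{s,t}$. So the integral equation gives $|y_t-\phi_{s,t}(y_s)|=O(w_{s,t}^\theta)$, and this extends to $\T$ by left limits.
\end{proof}

For $p>2$, Williams solves the equation in fictitious time in the sense of Lyons \cite{ly2}, where a solution also carries its iterated integrals. Let $x$ be continuous, as $\hat x$ is. The clocks can then be taken continuous \cite[Proposition 5.8]{fv}. Write $\approx$ for equality up to $O(w_{s,t}^\eta)$, for some such clock $w$ and some $\eta>1$. An additive function of intervals which is $\approx0$ vanishes.

For $p<3$, a solution in Lyons' sense is a path $z=(x,y)$ with a second level $\ZZ$ which extends $\XX$ and obeys Chen's relation. By the definition of his integral, his equation reads
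\begin{equation}\label{e.ly}
y_{s,t}\approx f_j(y_s)\,x^j_{s,t}+\partial_kf_j(y_s)\,\ZZ_{s,t}^{y^kx^j},\qquad
\ZZ_{s,t}\approx F_s^{\otimes2}\,\XX_{s,t},
\end{equation}
where $F_sb=(b,f(y_s)b)$. Substituting the second relation into the first shows that $y$ follows \eqref{e.mil}. The second relation then determines $\ZZ$, since the difference of two candidates is additive and $\approx0$.

Conversely, let $y$ be our solution. The expression $z_s\otimes z_{s,t}+F_s^{\otimes2}\XX_{s,t}$ has defect $O(\tau_{s,t}^{3/p})$, so its Riemann sums over $[s,t]$ converge by Young's argument. Subtracting $z_s\otimes z_{s,t}$ from the limit gives a second level $\ZZ$ satisfying \eqref{e.ly}. Its symmetric part is $\frac12z_{s,t}^{\otimes2}$, because the difference is additive and $\approx0$. Such a functional is geometric for every exponent greater than $p$ \cite[Chapter 8]{fv}, and Theorem \ref{t.area} lets us start with $p$ as close to $2$ as we wish.

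Nothing changes if Lyons' equation is posed with an exponent $p'$ such that $3\le p'<\alpha$. The unique extension of a $p$-rough path has $k$th level $O(\tau_{s,t}^{k/p})$ \cite[Theorem 2.2.1]{ly2}, which is $\approx0$ for $k\ge3$. His equation expresses level $k$ of a solution, up to $\approx$, through level $k$ of the driver and higher levels of the solution. By downward induction all levels $k\ge3$ of a solution are $\approx0$, and the equation reduces to \eqref{e.ly}.

\end{document}
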